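\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Db{\mathbb{D}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Qc{\mathcal{Q}}
\newcommand\Tc{\mathcal{T}}
\newcommand\Yc{\mathcal{Y}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the Differential Transcendence of Generating Functions Counting
Permutations Sortable by a Deque or by Two Parallel Stacks}
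\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two papers \cite{ABM,EPG} characterize the counting generating functions
(CGF) of the permutations sortable by two stacks in parallel and by a
double-ended queue, a problem going back to Knuth. Whether these CGF are
holonomic, or at least differentially algebraic, was left open there. The
characterization is an implicit equation involving walks in the quarter-plane,
whose weights depend on the unknown series. Such walks can be studied on the
universal covering of an elliptic curve, as in \cite{FIM,FR}. We use this
approach to prove that neither CGF satisfies an algebraic differential equation.
The proof carries a hypothetical equation to infinitely many parameter values
at which the group of the walk is finite and the orbit sum is not zero.
\end{abstract}

\noindent\emph{Keywords:} deque, parallel stacks, generating function,
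differential transcendence, quarter-plane, universal covering, elliptic function.

\smallskip
\noindent\emph{AMS Subject Classification: primary 05A15; secondary 05A05, 12H05, 33E05.}

\section{Introduction}\label{Introduction}

Counting the permutations that a storage device can sort is an old subject,
which starts with D.~Knuth \cite[section 2.2.1]{Knuth}. Each device raises two
questions. One is to find the number of sortable permutations of size $n$. The
other is to decide whether the counting generating function (CGF) is algebraic,
holonomic, or more generally \emph{differentially algebraic} (D-algebraic). A
function $f(t)$ is D-algebraic if $\Ac(t,f,f',\dots,f^{(N)})=0$ for some non-zero
polynomial $\Ac$ over $\C$, and \emph{differentially transcendental} otherwise.

For a single stack, and for a double-ended queue (deque) whose input is
restricted to one end, the CGF are algebraic \cite{Knuth}. The next devices are
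two stacks in parallel and the general deque \cite{Knuth,EI,Pratt}. Their CGF are
respectively
\begin{align*}
P(t)&=1+t+2t^2+6t^3+23t^4+103t^5+513t^6+\cdots,\\
D(t)&=1+t+2t^2+6t^3+24t^4+116t^5+634t^6+\cdots,
\end{align*}
and it took more than forty years to find equations for them. Let $Q(a,u)$ count
the loops of the square lattice which start at the origin and stay in $\Zb_+^2$,
where $u$ marks the half-length and $a$ marks the North-West and East-South
corners.

\begin{theo}[{\cite[corollary 9]{ABM}}]\label{thABM}
The series $s(t)=1-1/P(t)$ satisfies
\begin{equation}\label{implicit}
Q\left(-s,\frac{t}{(1+s)^2}\right)=\frac{1+s}{1-s}.
\end{equation}
\end{theo}
M.~Albert and M.~Bousquet-M\'elou obtain this by selecting one canonical sequence
of stack operations for each permutation.

\begin{theo}[\cite{EPG}]\label{thEPG}
The two CGF are related by
\[
P=\frac{(D-1)(D-t-1)}{2t\,(D-1-tD)}.
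\]
\end{theo}

It is also known that the coefficients of $P$ and $D$ have the same growth rate
\cite{EP}, which lies between $8.219$ and $8.347$ \cite{EP,AAL} and is estimated
at $8.2814\ldots$ in \cite{EPG}. In the introduction of \cite{EPG},
A.~Elvey Price and A.~Guttmann ask whether the solution of (\ref{implicit}) is
holonomic, or D-algebraic. We know of no published answer to either question.
Our result answers the second one, and therefore both.

\begin{theo}\label{main}
The series $P(t)$ and $D(t)$ are differentially transcendental.
\end{theo}

The known transcendence theorems for walks in the quarter-plane
\cite{KR,DHRS,DH} do not give this. They deal with fixed weights and with the
series which also records the endpoint. Here the endpoint is the origin and the
weights depend on the unknown series. Even the differential transcendence of
$Q(a,u)$ would not be enough, since such a function may well take simple values
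along one particular curve.

Our starting point is the idea used by G.~Fayolle and K.~Raschel in \cite{FR},
on the basis of \cite[chapter 4]{FIM}. On the universal covering of the kernel
curve, the functional equation of the walks becomes a difference equation. When
the group of the walk is finite, an \emph{orbit sum} is the obstruction to
solving it by algebraic functions. We let the translation step of the difference
equation vary. The values at which the group is finite with a non-zero orbit sum
then appear as poles in the expansion of the solution. Near such a pole the
implicit equation becomes linear to first order, and this converts a differential
equation for $P$ into one for an explicit series. That series has too many poles
to be D-algebraic.

Section~\ref{General} solves the difference equation and proves a general
transcendence criterion. Section~\ref{Nature} applies it to $P$ and $D$. The
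functional equation and the uniformization are set out in two appendices.

\section{Some results on the kernel curve, with a transcendence criterion}
\label{General}

Appendix~\ref{appA} replaces $Q$ by an equivalent function $\Gamma(\Lambda,\tau)$,
which is real analytic on
\[
\Omega=\{(\Lambda,\tau)\in\Rb^2:\ \tau<1/2,\ \Lambda>4-2\tau\}.
\]
Appendix~\ref{appB} associates a point of $\Omega$ with each pair
$(\eps,\theta)\in(0,1)\times(0,\pi)$, and defines the quantities
$k,K,K',\gamma=i\eta,\beta,H$ and the function $f$. We use this notation, and
always write
\[
\eps=e^{-L},\qquad \alpha=\pi/\theta .
\]

\subsection{The group and the explicit solution}

In the uniformization (\ref{xy}), the involutions fixing $x$ and $y$ are
$\omega\mapsto\gamma-\omega$ and $\omega\mapsto-\gamma-\omega$. They generate the
group of the walk. Their product is the translation by $2\gamma$, which is
$\theta/\pi$ times the period $2iK'$. Thus the group is finite exactly when
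$\theta/\pi$ is rational. If $\theta/\pi=b/p$ in lowest terms, the orbit sum of the
right-hand side of (\ref{difference}) below is proportional to
$\sum_{j=0}^{2p-1}(-1)^j\sn^2(\omega+j\gamma)$. For odd $b$ these $2p$ terms have
distinct poles, so the sum is not zero. We call such values of $\theta$
\emph{resonant}.

Put $\varphi(v)=v^2\tanh(\theta v/2)/\sinh(\pi v)$ and
\begin{equation}\label{defZ}
Z(L,\theta)=\frac{2\pi}{L}\sum_{n\ge1}\varphi\Big(\frac{2\pi n}{L}\Big),
\qquad I(\theta)=\int_0^\infty\varphi(v)\,dv .
\end{equation}
The function $Z$ is holomorphic in $\{\re L>0,\ \re(\alpha L)>0\}$, and $I$ is
holomorphic in $\{\re\theta>0\}$.

\begin{prop}\label{explicit}
For $(\eps,\theta)\in(0,1)\times(0,\pi)$, we have
$\Gamma=\tau+4H^{-3}Z(L,\theta)$.
\end{prop}

\begin{proof}
Let $R$ be the function in (\ref{FE}). By appendix~\ref{appB},
$\widehat R=R\circ f$ is holomorphic, even and $2K$-periodic in the strip
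$|\im\omega|<K'/2$. For real $\omega$, the point $(x(\omega),y(\omega))$ is a zero
of the kernel in the open unit bidisc. Hence (\ref{FE}) and (\ref{decouple}) give
\begin{equation}\label{difference}
\widehat R(\omega-\gamma/2)+\widehat R(\omega+\gamma/2)=\frac k\beta\sn^2\omega .
\end{equation}
Comparing Fourier coefficients with (\ref{fourier}), we find that up to an
additive constant
\[
\widehat R(\omega)=-\frac{\pi^2}{2k\beta K^2}\sum_{n\ge1}
\frac{n\cos(n\pi\omega/K)}{\cosh(n\pi\eta/2K)\,\sinh(n\pi K'/K)} .
\]
Now $f(\gamma/2)=0$, $f'(\gamma/2)=i\sqrt{k\beta}$ and $R'(0)=\Gamma-\tau$.
Differentiation at $\gamma/2$ yields
\[
\Gamma-\tau=\frac12\Big(\frac{\pi}{K\sqrt{k\beta}}\Big)^3
\sum_{n\ge1}\frac{n^2\tanh(n\pi\eta/2K)}{\sinh(n\pi K'/K)} .
\]
It remains to substitute $K'/K=2\pi/L$, $\eta=\theta K'/\pi$ and
$H=2K'\sqrt{k\beta}/\pi$.
\end{proof}

\subsection{Degeneration of the curve}

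Fix $\theta_c\in(\pi/2,\pi)$ and $\kappa\in(1,\pi/\theta_c)$. Let $U$ be an open
disc centred at $\theta_c$, on whose closure
\begin{equation}\label{condU}
\re\alpha-|\im\alpha|>\kappa,\qquad \re\alpha<2 .
\end{equation}
Then $\tan(\theta/2)$, $\tan\theta$ and $1/\sin(\pi\alpha)$ are holomorphic and
bounded in $U$. For $\theta$ in $U^+=U\cap\{\im\theta>0\}$ and $|\eps|,|w|<1$, set
\begin{align*}
F(\eps,\theta)&=2\sum_{n\ge1}(-1)^nn^2\tan(n\theta/2)\,\frac{\eps^n}{1-\eps^n},\\
G(w,\theta)&=-4\alpha^3\sum_{j\ge1,\ j\text{ odd}}
\frac{j^2}{\sin(\pi j\alpha)}\,\frac{w^j}{1-w^j}.
\end{align*}
These series converge locally uniformly, in view of the elementary bounds
\begin{equation}\label{trig}
|\tan z|\le\coth|\im z|,\qquad |\tan z|\le\frac1{|\cos(\re z)|},\qquad
|\sin z|\ge|\im z| .
\end{equation}
Part (b) of the next lemma is a three-term relation of the kind known for the
elliptic gamma function \cite{FV}.

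\begin{lem}\label{modular}
\textup{(a)} Uniformly for $\theta\in U$, $\re L\ge1$ and $|\im L|<\re L$,
\[
Z(L,\theta)=I(\theta)-2\eps\tan(\theta/2)+O(|\eps|^\kappa).
\]
\textup{(b)} If $\theta\in U^+$, $\re L>0$ and $\re(\alpha L)>0$, then
\[
Z(L,\theta)=I(\theta)+F(e^{-L},\theta)+G(e^{-\alpha L},\theta).
\]
\end{lem}

\begin{proof}
The function $\varphi$ is even and vanishes at $0$. Its poles in the upper
half-plane are among the points $in$ ($n\ge1$) and $ij\alpha$ ($j\ge1$ odd). At a
fixed positive distance from these points and from $0$, it is
$O(|v|^2e^{-\pi|\re v|})$ in that half-plane. For real $L>0$, Poisson's formula gives
\begin{equation}\label{poisson}
Z-I=\sum_{m\ge1}\int_\Rb\varphi(v)e^{imLv}\,dv
=\int_{\Rb+i/2}\varphi(v)\,\frac{e^{iLv}}{1-e^{iLv}}\,dv .
\end{equation}

(a) Move the contour to $\{u+i(\kappa+|u|):u\in\Rb\}$. By (\ref{condU}), this
contour stays away from the poles, and only the pole $i$ is crossed. It
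contributes $-2\tan(\theta/2)\,\eps/(1-\eps)$. On the new contour
$|e^{iLv}|\le|\eps|^\kappa$ whenever $|\im L|<\re L$. So the identity extends
analytically to this sector, and the estimate follows.

(b) For $\theta\in U^+$ the two families of poles are disjoint. Move the line in
(\ref{poisson}) to heights $Y\to\infty$, chosen so that it stays at distance at
least $1/4$ from the poles. The integral is then $O(Y^2e^{-LY})$. The residues at
$in$ and $ij\alpha$, multiplied by $2\pi i$, are the terms of $F$ and $G$. This
proves (b) for real $L$, and both sides are holomorphic in $L$ on the stated
convex cone.
\end{proof}

\subsection{Resonances and differential transcendence}

\begin{theo}\label{criterion}
Let $\theta_c\in(\pi/2,\pi)$, let $E(\eps,\theta)$ be holomorphic near
$(0,\theta_c)$, and put
\[
J(\eps,\theta)=I(\theta)-2\eps\tan(\theta/2)-E(\eps,\theta).
\]
Assume that $J=0$, $J_\theta\ne0$ and $J_\eps\ne0$ at $(0,\theta_c)$. Then, for
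small $\eps>0$, the equation
\begin{equation}\label{ZE}
Z(-\log\eps,\theta)=E(\eps,\theta)
\end{equation}
has exactly one solution $\theta(\eps)$ in a fixed small neighbourhood of
$\theta_c$. This function is analytic and differentially transcendental.
\end{theo}

Shrink $U$ and choose $\eps_0\le1/2$ so that $E$ is holomorphic near the closure of
$\{|\eps|<\eps_0\}\times U$, and so that $\theta_c$ is the only zero of
$J(0,\cdot)$ in $U$. The central object of the proof is
\[
\Psi(\eps,\theta)=I(\theta)+F(\eps,\theta)-E(\eps,\theta)
=\sum_{n\ge0}\psi_n(\theta)\,\eps^n ,
\]
which is holomorphic in $\{|\eps|<\eps_0\}\times U^+$. Here $\psi_0=J(0,\cdot)$ and
\[
\psi_n(\theta)=2\sum_{d\mid n}(-1)^dd^2\tan(d\theta/2)-[\eps^n]E(\eps,\theta),
\qquad n\ge1 .
\]
So $\Psi$ is also a formal series in $\Mc[[\eps]]$, where $\Mc$ is the field of
meromorphic functions on $U$.

Let $p$ be an odd prime and $b$ an odd integer with $\pi b/p\in U$, so that
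$0<b<p$. The function $\tan(d\theta/2)$ is singular at the resonant value $\pi b/p$
if and only if $d$ is an odd multiple of $p$. Therefore, at this point,
\begin{equation}\label{poles}
\begin{cases}
\psi_n\text{ is holomorphic if }p\nmid n,\text{ and has at most a simple pole if }p\mid n;\\
\psi_p\text{ has a simple pole with residue }4p .
\end{cases}
\end{equation}

From now on $\partial=\eps\,d/d\eps$. The following lemma combines Hurwitz's
recurrence for the coefficients of a D-algebraic series \cite{Hur} with the idea,
familiar from \cite{GE}, of looking at the poles of these coefficients.

\begin{lem}\label{hurwitz}
There is no non-zero polynomial $\Pc(\eps,\theta;Y_0,\dots,Y_N)$ over $\C$ such
that $\Pc(\eps,\theta;\Psi,\partial\Psi,\dots,\partial^N\Psi)=0$ in $\Mc[[\eps]]$.
\end{lem}

\begin{proof}
Take such a $\Pc$ of least total degree in the $Y_j$, and abbreviate the relation
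as $\Pc[\Psi]=0$. By minimality, the series $c_j=\Pc_{Y_j}[\Psi]$ are not all zero.
Let $e$ be the least of their valuations in $\eps$, and put
$S(n,\theta)=\sum_jn^j[\eps^e]c_j$. This is a non-zero polynomial in $n$ over $\Mc$.
With $\Psi_{<n}=\sum_{m<n}\psi_m\eps^m$, Taylor's formula gives
\[
\Pc[\Psi_{<n}]=-\sum_jc_j\,\partial^j(\Psi-\Psi_{<n})+O(\eps^{2n}).
\]
For $n>e$, the coefficient of $\eps^{n+e}$ shows that $S(n,\theta)\psi_n(\theta)$ is
a polynomial in $\theta,\psi_0,\dots,\psi_{n-1}$. By (\ref{poles}), for every large
prime $p$, the function $S(p,\cdot)$ must vanish at all the points $\pi b/p\in U$
with $b$ odd.

Choose a closed disc $U'\subset U$ centred on the real axis, on which the
coefficients of $S$ are holomorphic and the leading one has no zero. For large
$p$, $S(p,\cdot)$ has no zero in $U'$, whereas $U'$ contains a point $\pi b/p$ with
$b$ odd. This is a contradiction.
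\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
Put $A=J_\theta(0,\theta_c)$ and $c=-J_\eps(0,\theta_c)/A$. Both are non-zero.
Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_1$ is the sum of the terms $n\ge3$ in the
series defining $F$. Then $\Psi_0$ is holomorphic for $\theta\in U$ and equals
$J+O(|\eps|^2)$. Together with (\ref{trig}), this gives
\begin{equation}\label{split}
\Psi_0=A(\theta-\theta_c-c\eps)+O(|\eps|^2+|\theta-\theta_c|^2),\qquad
\Psi_1=O(|\eps|^3/\im\theta).
\end{equation}
We divide the argument into four steps.

\paragraph{(i)} \emph{From equation (\ref{ZE}) to the curve $\Psi=0$.}

Let $\Db(\eps)$ be the closed disc $|\theta-\theta_c-c\eps|\le|c\eps|/4$. For a
small $\eps_1>0$, define
\begin{align*}
\Sigma&=\{\eps:\ 0<|\eps|<\eps_1,\ |\arg(c\eps)-\pi/2|<\pi/4\},\\
\Lc&=\{L:\ \re L>-\log\eps_1,\ |\im L|<\re L\}\ \cup\ \{L:\ \im L>0,\ e^{-L}\in\Sigma\}.
\end{align*}
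The second part of $\Lc$ consists of horizontal half-strips, each of which meets
the first part. So $\Lc$ is open and connected. We claim that, uniformly for
$L\in\Lc$ and $\theta\in\Db(\eps)$,
\begin{equation}\label{rouche}
Z(L,\theta)-E(\eps,\theta)=A(\theta-\theta_c-c\eps)+O(|\eps|^\kappa).
\end{equation}
On the first part this follows from lemma~\ref{modular}(a). On the second part,
$\im\theta\ge|c\eps|/4$. Hence $\im\alpha<0$ and
\begin{equation}\label{small-w}
\re(\alpha L)\ge\kappa\re L+|\im\alpha|\,\im L .
\end{equation}
Thus lemma~\ref{modular}(b) applies and gives $Z-E=\Psi+G(w,\theta)$, where
$w=e^{-\alpha L}$ and $|w|\le|\eps|^\kappa$. By (\ref{trig}),
$G=O(|w|+|w|^3/\im\theta)=O(|w|)$. By (\ref{split}), $\Psi_1=O(|\eps|^2)$. This
proves (\ref{rouche}).

If $\eps_1$ is small, Rouch\'e's theorem shows that $Z-E$ has exactly one zero
$\Theta(L)$ in $\Db(\eps)$. It is simple and interior, so $\Theta$ is holomorphic
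in $\Lc$. In the same way, $\Psi(\eps,\cdot)$ has exactly one zero in $\Db(\eps)$
for $\eps\in\Sigma$, and it is simple.

For small $\eps>0$, lemma~\ref{modular}(a) shows that any solution of (\ref{ZE})
in $U$ satisfies $\theta-\theta_c-c\eps=O(\eps^\kappa+|\theta-\theta_c|^2)$. If it
lies in a small enough fixed neighbourhood of $\theta_c$, it therefore lies in
$\Db(\eps)$. This proves existence, uniqueness and analyticity, with
$\theta(\eps)=\Theta(-\log\eps)$.

Suppose now that $\theta(\eps)$ satisfies an equation
\begin{equation}\label{ADE}
\Ac(\eps,\theta,\partial\theta,\dots,\partial^N\theta)=0,
\end{equation}
with $\Ac$ a non-zero polynomial. Fix a branch of the logarithm on $\Sigma$. By
analytic continuation in $\Lc$, the functions
$\Theta_n(\eps)=\Theta(-\log\eps+2\pi in)$ satisfy (\ref{ADE}) on $\Sigma$ for all
large $n$. They are uniformly bounded, so a subsequence converges locally
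uniformly to a solution $\Theta_\infty$ of (\ref{ADE}). For fixed $\eps$,
(\ref{small-w}) shows that $w\to0$ as $n\to\infty$. Consequently
\[
\Psi(\eps,\Theta_\infty(\eps))=0,\qquad\Theta_\infty(\eps)\in\Db(\eps),
\qquad\eps\in\Sigma .
\]

Let $\Yc$ be the irreducible component of the analytic curve $\{\Psi=0\}$ in
$\{|\eps|<\eps_0\}\times U^+$ which contains the graph of $\Theta_\infty$. Express the
derivatives in (\ref{ADE}) by implicit differentiation of $\Psi=0$, and multiply by
a power of $\Psi_\theta$. The result is a holomorphic function of $(\eps,\theta)$.
It vanishes on the graph, hence on $\Yc$. Thus \emph{near each point of $\Yc$ where
$\Psi_\theta\ne0$, the function defined by $\Psi=0$ satisfies (\ref{ADE}).}

\paragraph{(ii)} \emph{The curve $\Yc$ reaches resonant values.}

We shall use the following principle.
\begin{quote}
$(\ast)$ Let $\Pi\subset U^+$ be connected and $r'<\eps_0$. Suppose that $\Psi$ has
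no zero on $\{|\eps|=r'\}\times\Pi$. If $\Yc$ meets $\{|\eps|<r'\}\times\{\theta\}$
for one $\theta\in\Pi$, then it does so for every $\theta\in\Pi$.
\end{quote}
Indeed, the set of such $\theta$ is closed in $\Pi$ by compactness. It is also
open: since $\Psi(\cdot,\theta)\not\equiv0$, the coordinate $\theta$ is non-constant,
hence an open map, on each local branch of $\Yc$.

Let $r>0$ be small, and put $\rho=|c|r/4$ and $\nu=\rho/20$. Denote by
$\|\cdot\|$ the distance to $\Zb$. Let $\Tc$ be the set of real
$\theta_*\ne\theta_c$ such that
\[
|\theta_*-\theta_c|\le\rho/2,\qquad\|n\theta_*/\pi\|\ge\nu/n^2\quad\text{for all }n\ge1 .
\]
The second condition removes from $(0,\pi)$ a set of measure at most
$\pi\sum_n2\nu/n^2<\rho$. So $\Tc$ has positive measure.

Fix $\theta_*\in\Tc$. For each large prime $p$, choose an odd $b$ with
$|b-p\theta_*/\pi|\le1$, and put $\theta_p=\pi b/p$. Then $\theta_p\to\theta_*$, and
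$0<|\theta_p-\theta_c|\le\rho$ for large $p$. If $p\nmid n$, then
\[
\|nb/p\|\ge\max\Big(\frac1p,\ \frac\nu{n^2}-\frac np\Big)\ge\frac{\nu}{2n^3},
\]
as one sees by comparing $p$ with $2n^3/\nu$. We have
$|\cos(n\theta_p/2)|\ge\|nb/p\|$ for all $n$, and $|\cos(n\theta_p/2)|=1$ if
$2p\mid n$. By (\ref{trig}), it follows that $|\tan(n\theta/2)|\le2n^3/\nu$ on the
line $\re\theta=\theta_p$, unless $n$ is an odd multiple of $p$.

Let $\Psi_{\rm res}$ be the sum of the terms of $F$ whose index is an odd multiple
of $p$. For $\theta=\theta_p+ih$, $0<h\le\rho$ and $|\eps|\le2r$, the remaining terms
of $\Psi_1$ add up to $O(r^3/\nu)=O(r^2)$. Hence
\begin{equation}\label{nonres}
\Psi-\Psi_{\rm res}=A(\theta-\theta_c-c\eps)+O(r^2),
\end{equation}
with a constant independent of $r,\theta_*,p,h$.

Next, $\Yc$ contains the point $(i\rho/c,\theta_1)$, where
$\theta_1=\Theta_\infty(i\rho/c)$. Here $|i\rho/c|=r/4$ and
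$|\theta_1-\theta_c-i\rho|\le\rho/4$. On the segment
$\Pi_0=[\theta_1,\theta_p+i\rho]$ we have $\im\theta\ge3\rho/4$. So (\ref{split})
shows that $\Psi$ itself has the form of the right-hand side of (\ref{nonres}) there.

On $\Pi_0$ and on the vertical segment, $|\theta-\theta_c|\le2\rho=|c|r/2$. We now
fix $r$ so small that, on both segments, the right-hand side of (\ref{nonres}) has
modulus at least $|Ac|r/4$ for $|\eps|=r$, and at most $1$ for $|\eps|\le2r$.

For odd $j$ and $\theta=\theta_p+ih$, we have $\tan(jp\theta/2)=i\coth(jph/2)$, whose
modulus decreases with $j$. Therefore, as $p\to\infty$,
\begin{equation}\label{res}
|\Psi_{\rm res}|=\mu(h)\,|\eps|^p\,(1+o(1)),\qquad\mu(h)=2p^2\coth(ph/2),
\end{equation}
uniformly for $h>0$ and $|\eps|\le2r$. The function $\mu$ decreases from $+\infty$,
and $\mu(\rho)(3r/2)^p\to0$. So for large $p$ there is $h_p\in(0,\rho)$ with
$\mu(h_p)(3r/2)^p=1$. Then:
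\begin{itemize}
\item if $h_p\le h\le\rho$ and $|\eps|=r$, we have
$|\Psi_{\rm res}|\le2(2/3)^p<|Ac|r/4$, so $\Psi\ne0$;
\item if $0<h\le h_p$ and $|\eps|=2r$, we have
$|\Psi_{\rm res}|\ge\frac12(4/3)^p>1$, so $\Psi\ne0$.
\end{itemize}
Apply $(\ast)$ with radius $r$ along $\Pi_0$ and down to $\theta_p+ih_p$, and then
with radius $2r$ below this point. For every $h\in(0,h_p]$ we obtain a point
\begin{equation}\label{points}
(\eps_h,\theta_p+ih)\in\Yc,\qquad|\eps_h|<2r .
\end{equation}
At these points $|\Psi_{\rm res}|\le1$. By (\ref{res}), $\eps_h\to0$ as $h\to0$.

\paragraph{(iii)} \emph{A formal solution of (\ref{ADE}) at each $\theta_p$.}

Keep $p$ fixed and large. Put $\delta=\theta-\theta_p$ and
$\widetilde\Psi=\delta\Psi$. On the closed segment $\delta\in[0,i\rho]$, the $j$th
derivative of $\delta\tan(n\theta/2)$ is $O(n^j)$, with a constant depending on $p$
and $j$. Indeed, if $n$ is an odd multiple of $p$, this function is
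$-\delta\cot(n\delta/2)$. Otherwise $n\theta/2$ lies, modulo $\pi$, on finitely many
vertical lines free of poles of the tangent.

It follows that the series for $\widetilde\Psi$ and all its termwise derivatives
converge uniformly on $\{|\eps|\le2r\}\times[0,i\rho]$. So $\widetilde\Psi$ is smooth
on this set, and its Taylor series at the origin is
\[
\widehat\Psi(\eps,\delta)=\sum_{n\ge0}\delta\,\psi_n(\theta_p+\delta)\,\eps^n
\in\C[[\eps,\delta]].
\]
By (\ref{poles}),
\[
\widehat\Psi\equiv\delta\,\Psi_{<p}(\eps,\theta_p)+4p\,\eps^p
\pmod{\delta^2,\ \delta\eps^p,\ \eps^{2p}} .
\]
Since $\psi_0(\theta_p)\ne0$, the series $\widehat\Psi$ is a unit times
$\delta-\delta_p(\eps)$, for a unique $\delta_p\in\eps\,\C[[\eps]]$. Moreover
\begin{equation}\label{formal}
\delta_p=-4p\,\eps^p\big(g_p+O(\eps^p)\big),\qquad
g_p=\frac1{\Psi_{<p}(\eps,\theta_p)} .
\end{equation}

Consider the points (\ref{points}) as $h\to0$. There $\widetilde\Psi=0$. Taylor's
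formula gives first $ih=O(\eps_h)$, so that $\eps_h\ne0$, and then that $ih$ has the
asymptotic expansion $\delta_p(\eps_h)$. Also
$\delta\Psi_\theta=\widetilde\Psi_\theta\to\psi_0(\theta_p)\ne0$ at these points, so
the conclusion of step (i) applies to them.

Express the left-hand side of (\ref{ADE}) by implicit differentiation of
$\widetilde\Psi=0$. We get a polynomial in $\eps$, $\delta$,
$1/\widetilde\Psi_\theta$ and the partial derivatives of $\widetilde\Psi$, which
vanishes at the points (\ref{points}) for small $h$. Its asymptotic expansion in
powers of $\eps_h$ is the same polynomial formed with $\widehat\Psi$ and evaluated
at $\delta=\delta_p$. This expansion must be zero. In other words, \emph{the formal
series $\theta_p+\delta_p(\eps)$ satisfies (\ref{ADE}).}

\paragraph{(iv)} \emph{The limit $p\to\infty$.}

We pass to the terms of lowest degree, a classical device in differential algebra
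\cite{Ritt}. Write
\[
\Ac(\eps,\theta+Y_0,Y_1,\dots,Y_N)=\sum_{j\ge d}\Ac_j(\eps,\theta;Y_0,\dots,Y_N),
\qquad\Ac_d\ne0,
\]
with $\Ac_j$ homogeneous of degree $j$ in $Y_0,\dots,Y_N$. Substitute
(\ref{formal}), use $\partial^j(\eps^pg)=\eps^p(p+\partial)^jg$, and divide by
$(-4p\eps^p)^d$. This gives
\begin{equation}\label{lowest}
\Ac_d\big(\eps,\theta_p;g_p,(p+\partial)g_p,\dots,(p+\partial)^Ng_p\big)=O(\eps^p).
\end{equation}
In $\Ac_d$, replace each $Y_j$ by $\sum_m\binom jm\lambda^{j-m}Y_m$. The result is a
polynomial in $\lambda$, which is not zero since it equals $\Ac_d$ at $\lambda=0$.
Let $\lambda^e\,\Bc(\eps,\theta;Y_0,\dots,Y_N)$ be its leading term. The non-zero
polynomial $\Bc$ depends only on $\Ac$.

Since $\theta_*/\pi$ is irrational, every $\psi_n$ is holomorphic at $\theta_*$, and
$\psi_0(\theta_*)\ne0$. So $g_p$ tends coefficientwise to $1/\Psi(\eps,\theta_*)$.
Dividing (\ref{lowest}) by $p^e$ and letting $p\to\infty$, we obtain
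\[
\Bc\big(\eps,\theta;1/\Psi,\partial(1/\Psi),\dots,\partial^N(1/\Psi)\big)=0
\]
at $\theta=\theta_*$. Each coefficient in $\eps$ of the left-hand side belongs to
$\Mc$ and vanishes on the uncountable set $\Tc$. Hence the relation holds in
$\Mc[[\eps]]$. Thus $1/\Psi$, and therefore $\Psi$, is differentially algebraic over
$\C(\eps,\theta)$ with respect to $\partial$. This contradicts lemma~\ref{hurwitz},
and the theorem is proved.
\end{proof}

\section{Nature of the generating functions $P$ and $D$}\label{Nature}

We come back to equation (\ref{implicit}). For small $t>0$, put $\tau=\sqrt t$ and
$\Lambda=(1+s(t))/\tau$. Then $(\Lambda,\tau)\in\Omega$, and by (\ref{QGamma}) the
equation reads
\begin{equation}\label{curve}
\Gamma(\Lambda,\tau)=\frac{\tau}{2-\tau\Lambda},\qquad\text{that is,}\qquad
\Phi(\Lambda,\tau):=\frac1{\Gamma(\Lambda,\tau)}+\Lambda-\frac2\tau=0 .
\end{equation}
We first follow this curve to the boundary line $\Lambda=4-2\tau$ of $\Omega$, which
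corresponds to $\eps=0$. On this line, $\tau\in(0,1/2)$ and $\theta\in(\pi/2,\pi)$ are
related by
\begin{equation}\label{boundary}
1-2\tau=\cot^2(\theta/2).
\end{equation}
By proposition~\ref{explicit}, lemma~\ref{modular}(a) and the last paragraph of
appendix~\ref{appB}, the limit of $\Phi$ as $\Lambda\downarrow4-2\tau$ is
\begin{equation}\label{Phistar}
\Phi_*(\tau)=\frac1{\tau+4\cot^3(\theta/2)\,I(\theta)}-\frac{2(1-\tau)^2}{\tau}.
\end{equation}

\begin{lem}\label{reach}
The function $\Phi_*$ has a simple zero $\tau_c\in(0,3/8)$. For $0<\tau<\tau_c$,
equation (\ref{curve}) has a unique solution $\Lambda(\tau)>4-2\tau$. This solution is
analytic, equals $(1+s(\tau^2))/\tau$ for small $\tau$, and tends to $4-2\tau_c$ as
$\tau\to\tau_c$.
\end{lem}

\begin{proof}
By (\ref{variational}), $1/\Gamma$ is concave on $\Omega$ and non-decreasing in
$\Lambda$. Hence $\Phi_*$ is concave and $\Phi_\Lambda\ge1$. Clearly
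$\Phi_*(\tau)\to-\infty$ as $\tau\to0$. On the other hand,
\[
I(\theta)\le\frac\theta2\int_0^\infty\frac{v^3\,dv}{\sinh\pi v}=\frac\theta{16}<\frac15 .
\]
At $\tau=3/8$ we have $\cot(\theta/2)=1/2$, so
$\Phi_*(3/8)>\frac{40}{19}-\frac{25}{12}>0$. Let $\tau_c$ be the least zero of
$\Phi_*$. Then $\tau_c<3/8$, and $\Phi_*'(\tau_c)>0$ by concavity.

For $\tau<\tau_c$ we have $\Phi_*(\tau)<0$. The inequality $\Phi_\Lambda\ge1$ then gives
the existence, uniqueness and analyticity of $\Lambda(\tau)$, together with
$0<\Lambda(\tau)+2\tau-4\le-\Phi_*(\tau)$. The last two assertions follow from
uniqueness and from this bound.
\end{proof}

Let $\theta_c\in(\pi/2,\pi)$ correspond to $\tau_c$ by (\ref{boundary}). As a check
on the formulas, which is not used below, one finds numerically
$\theta_c\approx2.132$ and $\tau_c^{-2}\approx8.28$, in agreement with the growth rate
estimated in \cite{EPG}.

Regard $H$, $\tau$ and $s=\tau\Lambda-1$ as functions of $(\eps,\theta)$. By
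proposition~\ref{explicit}, equation (\ref{curve}) takes the form (\ref{ZE}) with
\begin{equation}\label{defE}
E(\eps,\theta)=\frac{H^3}{4}\,\frac{\tau s}{1-s}.
\end{equation}

\begin{lem}\label{check}
The function (\ref{defE}) satisfies the assumptions of theorem~\ref{criterion}.
\end{lem}

\begin{proof}
At $\eps=0$ we have $1-s=2(1-\tau)^2\ne0$, so $E$ is holomorphic near
$(0,\theta_c)$ by appendix~\ref{appB}. Moreover
\[
4\cot^3(\theta/2)\,J(0,\theta)=\tau+4\cot^3(\theta/2)\,I(\theta)-\frac{\tau}{2(1-\tau)^2}.
\]
By (\ref{Phistar}) and lemma~\ref{reach}, $\theta_c$ is a simple zero of $J(0,\cdot)$.

It remains to compute $J_\eps$. A dot denotes the derivative in $\eps$ at $\eps=0$,
with $\theta$ fixed. At $\eps=0$ we have $1/\beta=1-2\tau$ and
$\cos\theta=-\tau/(1-\tau)$. Formulas (\ref{param}), (\ref{theta}) and
(\ref{expansions}), with the identity $s=2\tau^2-\beta^{-2}$, give
\begin{align*}
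\frac{\dot\beta}{\beta}&=\frac{8\tau}{1-\tau}, &
\frac{\dot H}{H}&=-\frac{4(1-2\tau)}{1-\tau},\\
\frac{\dot\tau}{\tau}&=-\frac{4(1+\tau)(1-2\tau)}{(1-\tau)^2}, &
\dot s&=\frac{16\tau(1-2\tau)(1-4\tau+\tau^2)}{(1-\tau)^2}.
\end{align*}
Hence
\[
\frac{4\dot J}{H^3}=-8(1-2\tau)-\frac{\tau s}{1-s}
\Big(\frac{3\dot H}{H}+\frac{\dot\tau}{\tau}\Big)-\frac{\tau\dot s}{(1-s)^2}
=-\frac{8(1-2\tau)\,\chi(\tau)}{(1-\tau)^6},
\]
where $\chi(\tau)=1-5\tau+9\tau^2-8\tau^3+2\tau^4$. On $[0,3/8]$ we have
$\chi'\le-5+\frac{27}8+\frac{27}{64}<0$, and $\chi(3/8)=17/2048$. So
$\chi(\tau_c)>0$ and $J_\eps(0,\theta_c)\ne0$.
\end{proof}

By theorem~\ref{criterion}, the solution $\theta(\eps)$ attached to (\ref{defE}) is
differentially transcendental. Theorem~\ref{main} is therefore a consequence of the
next proposition.

\begin{prop}
If $P$ or $D$ is D-algebraic, then so is $\theta(\eps)$.
\end{prop}

\begin{proof}
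Recall that a function is D-algebraic if and only if it generates, with its
derivatives, a field of finite transcendence degree over $\C$. By
theorem~\ref{thEPG} we may assume that $P$ is D-algebraic. Then so is $\Lambda(\tau)$
for small $\tau$, and on all of $(0,\tau_c)$ by analytic continuation.

For $\tau$ close to $\tau_c$, the point $(\Lambda(\tau),\tau)$ has analytic coordinates
$(\eps,\theta)$, with $\eps>0$. They satisfy (\ref{ZE}) and tend to $(0,\theta_c)$ as
$\tau\to\tau_c$. Thus $\theta=\theta(\eps)$ along the curve, and $\eps$ is a
non-constant function of $\tau$.

By (\ref{param}),
\[
\beta^{-2}=1-\tau\Lambda+2\tau^2,\qquad\Delta=\frac{\beta(\Lambda-2\tau)}2,\qquad
k+\frac1k=\frac{\Delta^2-1-\beta^2}{\beta}.
\]
So $\beta$ and $k$ are algebraic over $\C(\tau,\Lambda)$, hence D-algebraic in $\tau$.
The complete integrals $K$ and $K'$ satisfy Legendre's linear equation of order two
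in $k$. The incomplete integral
\[
\eta=\int_0^z\frac{du}{\sqrt{(1+u^2)(1+k^2u^2)}},\qquad z=\sqrt{\beta/k},
\]
viewed as a function of $(z,k)$, has an algebraic derivative in $z$. It satisfies
Legendre's equation in $k$ with an algebraic right-hand side. By the chain rule,
$K$, $K'$ and $\eta$ are D-algebraic in $\tau$, and so are $\eps=e^{-2\pi K/K'}$ and
$\theta=\pi\eta/K'$.

The field generated by $\eps$, $\theta$ and their derivatives in $\tau$ thus has finite
transcendence degree. It is stable under $d/d\eps=(d\eps/d\tau)^{-1}d/d\tau$. Hence
$\theta(\eps)$ is D-algebraic.
\end{proof}

\appendix

\section{The functional equation and its operator form (see \cite{ABM}, section 3)}
\label{appA}

Let $\Qc(x,y)$ count the square lattice walks in $\Zb_+^2$ starting at the origin, by
length ($z$), corners ($a$) and endpoint ($x,y$). Thus $Q(a,z^2)=\Qc(0,0)$. With
$\bar x=1/x$ and $\bar y=1/y$, theorem~7 of \cite{ABM} states that
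\begin{multline*}
\big[1-z(x+\bar x+y+\bar y)-z^2(a-1)(x\bar y+y\bar x)\big]\Qc(x,y)\\
=1-z\bar y\big(1+zx(a-1)\big)\Qc(x,0)-z\bar x\big(1+zy(a-1)\big)\Qc(0,y).
\end{multline*}
Identify $\ell^2(\Zb_+^2)$ with a space of power series in $x,y$, and let $e_0$ be the
series $1$. Let $B$ [resp.\ $M$] be multiplication by $x+\bar x+y+\bar y$
[resp.\ $x\bar y+y\bar x$], followed by deletion of the monomials having a negative
exponent. These operators are bounded and self-adjoint, and the equation says
$(1-zB-z^2(a-1)M)\Qc=e_0$.

Put $T=\Lambda-B+\tau M$. At $(x,y)=(e^{i(\phi+\xi)},e^{i(\phi-\xi)})$, and for
$\tau\le1/2$, its symbol is
\[
\Lambda-4\cos\phi\cos\xi+\tau(4\cos^2\xi-2)\ \ge\ \Lambda+2\tau-4 .
\]
So $T$ is positive and invertible on $\Omega$, and
$\Gamma(\Lambda,\tau)=\langle T^{-1}e_0,e_0\rangle$ is positive and real analytic
there. When $|1-\tau\Lambda|\le1$ and $\Lambda$ is large, the Neumann series gives
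\begin{equation}\label{QGamma}
\Gamma(\Lambda,\tau)=\Lambda^{-1}Q(1-\tau\Lambda,\Lambda^{-2}).
\end{equation}
The Cauchy--Schwarz inequality gives, on $\Omega$,
\begin{equation}\label{variational}
1/\Gamma=\min\{\langle Tv,v\rangle:\ \langle v,e_0\rangle=1\},
\end{equation}
which is a minimum of affine functions of $(\Lambda,\tau)$.

Finally, $V=T^{-1}e_0$ is symmetric in $x,y$ and holomorphic for $|x|,|y|<1$. The
relation $TV=e_0$ reads
\begin{equation}\label{FE}
\Kc(x,y)V(x,y)=xy-\tau(x+y)-R(x)-R(y),
\end{equation}
with
\[
\begin{cases}
\Kc(x,y)=(\Lambda-2\tau)xy-(x+y)\big[1+xy-\tau(x+y)\big],\\[1ex]
R(x)=x(1-\tau x)V(x,0)-\tau x .
\end{cases}
\]
In particular $R$ is holomorphic in the unit disc and $R'(0)=\Gamma-\tau$.

\section{About the uniformization of the kernel (see \cite{WW}, chapters 21 and 22)}
\label{appB}

Symmetric biquadratic curves are classically parametrized by Jacobi functions, see
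e.g.\ \cite[section 15.10]{Bax}. Given $(\eps,\theta)\in(0,1)\times(0,\pi)$, let
$k\in(0,1)$ be the modulus whose complete integrals satisfy $e^{-2\pi K/K'}=\eps$. Set
\begin{gather*}
\eta=\theta K'/\pi,\qquad\gamma=i\eta,\qquad\sigma(\omega)=\sqrt k\,\sn(\omega,k),\\
\sigma(\gamma)=i\sqrt\beta,\qquad\Delta=\cn\gamma\,\dn\gamma,\qquad H=2K'\sqrt{k\beta}/\pi .
\end{gather*}
Then $\beta>0$ and $\Delta=[1+(k+1/k)\beta+\beta^2]^{1/2}>1+\beta$. Define
\begin{equation}\label{param}
\tau=\frac{\beta^2-1}{2\beta\Delta},\qquad\Lambda=2\tau+\frac{2\Delta}\beta .
\end{equation}
We have $\tau<1/2$ and $\Lambda+2\tau-4=2[(\Delta-\beta)^2-1]/(\beta\Delta)>0$, so that
$(\Lambda,\tau)\in\Omega$.

Let $f(\omega)=\sigma(\omega+\gamma/2)\,\sigma(\omega-\gamma/2)$ and
\begin{equation}\label{xy}
x(\omega)=f(\omega-\gamma/2),\qquad y(\omega)=f(\omega+\gamma/2).
\end{equation}
With $X=\sigma(\omega)^2$, the addition theorem for $\sn$ gives
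\begin{equation}\label{decouple}
x+y=\frac{2\Delta X}{1+\beta X},\qquad xy=\frac{X(X+\beta)}{1+\beta X},\qquad
xy-\tau(x+y)=\frac X\beta ,
\end{equation}
whence $\Kc(x(\omega),y(\omega))=0$.

The function $f$ is even, $2K$-periodic and holomorphic for $|\im\omega|\le K'/2$. It
satisfies $f(\bar\omega)=\overline{f(\omega)}$ and $f(\omega+iK')=1/f(\omega)$. So
$|f|=1$ on the edges of this strip, and $|f|<1$ inside by the maximum principle. We
also need Jacobi's expansion
\begin{equation}\label{fourier}
k^2\sn^2\omega=\text{const}-\frac{\pi^2}{K^2}\sum_{n\ge1}
\frac{n\cos(n\pi\omega/K)}{\sinh(n\pi K'/K)},\qquad\omega\in\Rb .
\end{equation}

Let $\vartheta_3=\sum_{n\in\Zb}\eps^{n^2/2}$ and
$\vartheta_4=\sum_{n\in\Zb}(-1)^n\eps^{n^2/2}$. Jacobi's imaginary transformation gives
$k=\vartheta_4^2/\vartheta_3^2$, $2K'/\pi=\vartheta_3^2$ and
\begin{equation}\label{theta}
\sqrt\beta=\tan\frac\theta2\,\prod_{n\ge1}
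\frac{1-2\eps^n\cos\theta+\eps^{2n}}{1+2\eps^n\cos\theta+\eps^{2n}},\qquad
H=\vartheta_3\vartheta_4\sqrt\beta .
\end{equation}
Changing the sign of $\sqrt\eps$ exchanges $\vartheta_3$ and $\vartheta_4$. So
$\vartheta_3\vartheta_4$ and $k+1/k$ are holomorphic in $\eps$ near $0$, with
\begin{equation}\label{expansions}
\vartheta_3\vartheta_4=1-4\eps+O(\eps^2),\qquad k+1/k=2+64\eps+O(\eps^2).
\end{equation}

It follows that $\beta,\Delta,H,\tau,\Lambda$ are holomorphic in $(\eps,\theta)$ near each
point $(0,\theta_0)$ with $0<\theta_0<\pi$. At $\eps=0$ we have $H=\tan(\theta/2)$ and
$1-2\tau=\cot^2(\theta/2)$, while
\[
\Lambda+2\tau-4=128\cos^4(\theta/2)\,\eps+O(\eps^2).
\]
Hence $(\eps,\theta)\mapsto(\Lambda,\tau)$ is a real analytic local diffeomorphism at
$(0,\theta_0)$, under which the side $\eps>0$ corresponds to $\Omega$.

\end{document}
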